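\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\MK}{\mathsf{MK}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\BFA}{\mathsf{BFA}}
\newcommand{\BCFA}{\mathsf{BCFA}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bQ}{\mathsf{Q}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\bU}{\mathsf{U}}
\newcommand{\res}{\mathbin{\upharpoonright}}
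\newcommand{\ext}{\sqsubseteq}
\newcommand{\leG}{\leq_\Gamma}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\cf}{cf}

\title{Category forcing without the Factor Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Asper\'o and Viale on category
forcing. For an absolutely well-behaved class $\Gamma$ and an inaccessible
$\delta$ with $V_\delta\prec V$, the theorem says that $\Gamma\cap V_\delta$ is a
rigid member of $\Gamma$ which absorbs its own conditions, turns $\delta$ into
$\lambda_\Gamma^+$, forces the bounded forcing axiom for $\Gamma$, and makes
$H_{\lambda_\Gamma^+}$ elementary in the extension by $\Gamma$. We show directly
that a generic filter consists of the forcings over whose extensions the generic
extension is a $\Gamma$-extension. This makes the Factor Lemma unnecessary.
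\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Forcing axioms say that the universe is saturated with respect to some class
$\Gamma$ of forcing notions. One way of producing such a universe is to force with
$\Gamma$ itself, declaring $\bC$ stronger than $\bB$ when every extension by $\bC$
can be reached from an extension by $\bB$ through a further forcing in $\Gamma$.
This is the \emph{category forcing} of $\Gamma$. Viale \cite{V} introduced it and
analysed it for stationary set preserving forcings. Asper\'o and Viale announced a
general theory in \cite{AV0}, and developed its bounded form in \cite{AV}.

The main theorem of that theory is \cite[Theorem 3.14]{AV}.\footnote{Numbers and
comparisons refer to the first arXiv version of \cite{AV}.} It says that, for a
well-behaved $\Gamma$, the initial segments $\Gamma_\delta=\Gamma\cap V_\delta$ do
for $H_{\lambda_\Gamma^+}$ what the Levy collapse does for $H_{\omega_1}$. Here
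$\lambda_\Gamma$ is the largest cardinal that all of $\Gamma$ preserves. The bounded
category forcing axioms $\BCFA(\Gamma)$ rest on this theorem, and our aim is to give
a simpler proof of it.

We state the theorem in Section~\ref{sec:def} and prove all of it in
Section~\ref{sec:proofs}. Section~\ref{sec:bcfa}, which is not needed for that
proof, shows that the same method gives the forcibility of $\BCFA(\Gamma)$ and
generic absoluteness for its models. The appendix lists the general facts about
forcing and supercompactness that we use. No result of \cite{AV0,AV,V} is assumed.
We do not revisit the second part of \cite{AV}, where particular classes are shown
to be well-behaved and to have incompatible axioms.

\subsection{Realized conditions versus the Factor Lemma}

The proof in \cite{AV} has two stages. In the first, $\Gamma_\delta$ is shown to be
in $\Gamma$ by means of a generic iteration with rigid algebras, and Baumgartner's
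chain condition theorem shows that $\delta$ stays regular \cite[Theorem 4.2]{AV}.
The second and harder stage shows that $\Gamma_\delta$ absorbs its conditions with
quotients in $\Gamma$. It goes through the Factor Lemma \cite[Theorem 4.9]{AV}, which
identifies a quotient of the category forcing of $V$ with the category forcing of a
generic extension; \cite{V} has a quotient theorem of the same kind. For this one has
to transfer algebras, homomorphisms and incompatibility between the two models, using
several auxiliary results on quotient algebras. The other assertions of the theorem
are left to the reader in \cite{AV}.

We work with a single invariant instead. For a generic extension $M$ of $V$, let
$K(M)$ be the class of those $\bB\in\Gamma$ such that $M$ is a $\Gamma$-extension of
some extension of $V$ by $\bB$. We prove that
\begin{equation}\label{eq:intro}
G=K(V[G])\cap V_\delta
\end{equation}
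for every generic $G\subseteq\Gamma_\delta$. Membership in $\Gamma$, absorption and
rigidity all follow at once from \eqref{eq:intro}.

To prove \eqref{eq:intro}, we first force with a rigid condition $\bC$, obtaining
$V[h]$. Then we build a $\Gamma$-extension $M$ of $V[h]$ that contains a generic
filter $G$ for the poset $\Gamma_\delta$ \emph{of $V$}. Rigidity gives
\[
V[h]\subseteq V[G]\subseteq M.
\]
Since $\Gamma$ is closed under complete subalgebras, $V[G]$ is a $\Gamma$-extension
of $V[h]$. So the quotient lies in $\Gamma$, and we never have to find out what it is.

The construction of $M$ uses the idea of \cite[Theorem 4.2]{AV}, namely forcing with
partial plays of the iteration game, and Lemma~\ref{lem:move} is a variant of
\cite[Lemma 3.9]{AV} with no rigidity in it. Rigid algebras, the map
$c\mapsto\bC\res c$, and the description of the order in terms of generic filters
also come from \cite{V,AV}. What is new is to run the construction over $V[h]$ against
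the dense sets of $V$, so that one argument does the work of both stages. The
statements ``$K$ meets $D$'' which we use along the way are buttons in the sense of
Hamkins and L\"owe \cite{HL}. The forcing axiom is obtained by the usual lifting
argument, as in \cite{FMS}, applied to the small embeddings of Magidor \cite{M}.

\section{Category forcings: definitions}\label{sec:def}

The definitions in this section are those of \cite{AV}. We work in Morse--Kelley set
theory $\MK$, with global choice. As usual, talk of generic filters over $V$ stands
for statements about forcing, and $V$ and its classes may occur as predicates in the
forcing language. A generic filter for a class forcing meets all dense classes.

\subsection{Correctness and rigidity}

Let $\Gamma$ be a class of complete Boolean algebras, defined by a first order formula
with a parameter $a$. We write $\Gamma^M$ for its interpretation in a model $M$. A
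poset counts as a member of $\Gamma$ if its Boolean completion is one.

For a complete homomorphism $i\colon\bB\to\bC$, let $\coker(i)$ be the complement of
the largest element sent to $0$. Thus $i$ sends $\coker(i)$ to $1$ and is injective on
$\bB\res\coker(i)$.

\begin{definition}
Let $\bB,\bC\in\Gamma$.
\begin{itemize}
\item A complete homomorphism $i\colon\bB\to\bC$ is \emph{correct} if
$\bC/i[g]\in\Gamma^{V[g]}$ for every $V$-generic $g\subseteq\bB$ containing
$\coker(i)$.
\item $\bC\leG\bB$ if there is a correct homomorphism $\bB\to\bC$.
\item $\bB$ is \emph{rigid} if it has at most one correct homomorphism into each
member of $\Gamma$.
\end{itemize}
\end{definition}

\begin{notation}
$\Gamma_\delta$ is the preorder $(\Gamma\cap V_\delta,\leG)$ and $\bU_\delta$ is its
Boolean completion. We identify their generic filters. For $\bB\in\Gamma_\delta$,
$\bU_\delta\res\bB$ is the restriction of $\bU_\delta$ to the condition $\bB$. We also
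put $V_\Ord=V$ and $\Gamma_\Ord=(\Gamma,\leG)$.
\end{notation}

\subsection{Iterability}

Fix a regular uncountable cardinal $\lambda$. An \emph{iteration} is a commuting system
$\langle\bB_\alpha,i_{\alpha\beta}:\alpha\leq\beta<\eta\rangle$ of algebras in $\Gamma$
and correct injective homomorphisms. Direct limits are understood to be completed.

In the \emph{iteration game}, two players build an iteration of length $\Ord$, starting
from the trivial algebra $\mathsf 2$. They take turns in choosing the successor steps,
and II makes all moves at limit stages $\eta$. She must play the direct limit if
$\cf(\eta)=\lambda$, and also if $\eta$ is inaccessible and all earlier moves lie in
$V_\eta$. She wins if she is never left without a move.

\begin{definition}
$\Gamma$ is \emph{iterable} if II has a first order definable winning strategy and
$\Gamma$ has the following \emph{Baumgartner property}. Suppose that $\delta$ is
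inaccessible and that an iteration of length $\delta$ has all its terms in $V_\delta$
and takes direct limits at stationarily many stages. Then its direct limit is in
$\Gamma$.
\end{definition}

\subsection{Well-behaved classes and the main theorem}

\begin{definition}
$\Gamma$ is \emph{absolutely well-behaved}, with $\lambda_\Gamma=\lambda$, if the
following hold in $V$ and in each extension of $V$ by a member of
$\Gamma$.\footnote{The cardinal $\lambda$ is the same in all these models. This is tacit
in \cite{AV}, and is used there at the end of the proof of Theorem 4.2.}
\begin{enumerate}
\item[(W1)] $\lambda$ is regular and uncountable, and is preserved by all members of
$\Gamma$.
\item[(W2)] $\Gamma$ is closed under isomorphisms, two-step iterations, lottery sums
(that is, products of sets of algebras), restrictions and complete subalgebras.
\item[(W3)] $\Gamma$ is iterable.
\item[(W4)] Every ${<}\lambda$-closed forcing is in $\Gamma$.
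\item[(W5)] $\Gamma^{V_\theta}=\Gamma\cap V_\theta$ whenever $\theta$ is inaccessible
and $a\in V_\theta$.
\item[(W6)] The rigid algebras are dense in $(\Gamma,\leG)$.
\end{enumerate}
\end{definition}

Call $\delta$ \emph{good} if it is inaccessible and $a\in V_\delta\prec V$. If $\Ord$ is
Mahlo, there are unboundedly many good cardinals. The axiom $\FA_\lambda(\Gamma)$ says
that any $\lambda$ dense subsets of a forcing in $\Gamma$ are met by some filter. Its
bounded form $\BFA_\lambda(\Gamma)$ says the same of any $\lambda$ maximal antichains,
each of size at most $\lambda$, of an algebra in $\Gamma$.

\begin{theorem}[Asper\'o--Viale]\label{thm:main}
Let $\Gamma$ be absolutely well-behaved and let $\lambda=\lambda_\Gamma$. Then
$(\Gamma,\leG)$ forces that $\Ord$ is the successor of $\lambda$: it is pretame, it
preserves $\lambda$, and it forces every set to have size at most $\lambda$. Moreover,
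the following hold for each good $\delta$.
\begin{enumerate}
\item $\bU_\delta$ is a rigid member of $\Gamma$, and $\bU_\delta\res\bB\leG\bB$ for all
$\bB\in\Gamma_\delta$. Hence, if $\Ord$ is Mahlo, the algebras $\bU_\delta$ form a
predense class of rigid conditions.
\item $\Gamma_\delta$ preserves the regularity of $\delta$ and forces $\delta=\lambda^+$.
\item $\Gamma_\delta$ forces $\BFA_\lambda(\Gamma)$. If $\delta$ is supercompact, it
forces $\FA_\lambda(\Gamma)$.
\item Let $G$ be generic for $\Gamma$ and let $G_\delta=G\cap V_\delta$. If
$\bU_\delta\in G$, then $G_\delta$ is $V$-generic for $\Gamma_\delta$. Whenever $G_\delta$
is $V$-generic,
\[
H_{\lambda^+}^{V[G_\delta]}=V_\delta[G_\delta]\prec V[G]=H_{\lambda^+}^{V[G]}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{AV}, item (1) asks only that $\bU_\delta\res\bC\leG\bB$ for some
$\bC\in\Gamma_\delta$, and item (3) is stated for $\lambda=\omega_1$. The requirement
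$a\in V_\delta$ is left implicit there. The hypothesis of (4) is printed as
$\Gamma_\delta\in V[G]$, which we take to be a misprint for $\Gamma_\delta\in G$.
\end{remark}

\section{Category forcings: proofs}\label{sec:proofs}

From now on $\Gamma$ is absolutely well-behaved.

\subsection{The conditions realized in a model}

Write $M\ext N$, and say that $N$ is a \emph{$\Gamma$-extension} of $M$, if $N$ is a
generic extension of $M$ by a forcing in $\Gamma^M$. By (W4) and (W2), this relation is
reflexive and transitive on the $\Gamma$-extensions of $V$.

\begin{lemma}\label{lem:between}
Let $V\ext M$ and let $\bB$ be a complete Boolean algebra of $M$.
\begin{enumerate}
\item[(a)] If an $M$-generic $g\subseteq\bB$ belongs to some $\Gamma$-extension of $M$,
then $\bB\res b\in\Gamma^M$ for some $b\in g$. In particular, $M\ext M[g]$.
\item[(b)] If $M\ext M[g]$ for all $M$-generic $g\subseteq\bB$, then $\bB\in\Gamma^M$.
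\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\dot g$ be a $\bQ$-name for $g$, where $\bQ\in\Gamma^M$. Restricting $\bQ$, we
may assume that $\dot g$ is forced to be $M$-generic. Then
$i(x)=\llbracket\check x\in\dot g\rrbracket$ is a complete homomorphism. The element
$b=\coker(i)$ is in $g$, and $\bB\res b$ is isomorphic to a complete subalgebra of $\bQ$.

(b) By (a), the $b$ with $\bB\res b\in\Gamma^M$ are dense. So $\bB$ is isomorphic to a
lottery sum of members of $\Gamma^M$.
\end{proof}

\begin{definition}
For a set-generic extension $M$ of $V$, let
\[
K(M)=\{\bB\in\Gamma^V:\ V[g]\ext M\text{ for some $V$-generic }g\subseteq\bB\}.
\]
In a forcing statement, $K$ stands for this class as computed for the extension.
\end{definition}

\begin{lemma}\label{lem:K}
Let $\bB,\bC\in\Gamma$.
\begin{enumerate}
\item[(a)] $\bC\leG\bB$ if and only if $\bC$ forces $\bB\in K$.
\item[(b)] $K(M)$ is upward closed, and $M\ext N$ implies $K(M)\subseteq K(N)$.
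\item[(c)] If $h\subseteq\bC$ is $V$-generic, then $K(V[h])$ is the filter on $\Gamma$
generated by $\{\bC\res c:c\in h\}$.
\item[(d)] If $\bC$ forces that $K$ meets a class $X\subseteq\Gamma$ of the ground model,
then so does every $\bA\leG\bC$, and $X$ is predense below $\bC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $i\colon\bB\to\bC$ is correct and $h\subseteq\bC$ is generic, then
$V[i^{-1}[h]]\ext V[h]$. Conversely, let $\dot g$ be a $\bC$-name for a witness to
$\bB\in K$, and put $i(b)=\llbracket\check b\in\dot g\rrbracket$. If $g\subseteq\bB$ is
generic and contains $\coker(i)$, then by Fact~\ref{fact:quot} every extension of $V[g]$
by $\bC/i[g]$ is a $\Gamma$-extension. So $i$ is correct, by Lemma~\ref{lem:between}(b).

Item (b) follows from (a) and the transitivity of $\ext$. Item (c) follows from (a) and
the forcing theorem. The first part of (d) follows from (a) and (b). It shows that, in an
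extension by $\bA$, the filter $K$ contains both $\bA$ and a member of $X$. These two
conditions are therefore compatible.
\end{proof}

\subsection{Why do $\delta$ and $\Ord$ become $\lambda^+$?}\label{sub:kappa}

Let $\kappa$ be either a good cardinal or $\Ord$. By elementarity:
\begin{itemize}
\item $\lambda<\kappa$, and the rigid algebras are dense in $\Gamma_\kappa$;
\item members of $\Gamma_\kappa$ that are compatible in $\Gamma$ are compatible in
$\Gamma_\kappa$;
\item II has a winning strategy that answers positions in $V_\kappa$ by moves in
$V_\kappa$.\footnote{That a given formula defines a winning strategy from a parameter $p$
is a first order property of $p$ and $a$. So we can take $p\in V_\kappa$.}
\end{itemize}
Call $N$ \emph{small} if it is an extension of $V$ by a member of $\Gamma_\kappa$. By
Fact~\ref{fact:small}, a good $\kappa$ stays good in a small $N$, so these remarks apply in
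$N$ too. By (W2), an extension of a small $N$ by a member of $\Gamma_\kappa^N$ is again
small.

The next lemma provides the moves of player I in both of our uses of the game.

\begin{lemma}\label{lem:move}
Let $D$ be a dense subclass of $\Gamma_\kappa$ in the ground model, let $N$ be small, and
let $\bB\in\Gamma_\kappa^N$. Then in $N$ there are $\bB'\in\Gamma_\kappa^N$ and a correct
injective $\bB\to\bB'$ such that every extension of $N$ by $\bB'$ is an extension of $V$ by
a member of $D$. In particular, $\bB'$ forces over $N$ that $K$ meets $D$.
\end{lemma}

\begin{proof}
An extension of $N$ by $\bB$ is small, so it equals $V[k]$ with $k$ generic for some
$\bA\in\Gamma_\kappa$. For each nonzero $x\in\bA$ there is $\bC\leG\bA\res x$ in $D$, and
this gives a correct $i\colon\bA\to\bC$ with $0<\coker(i)\leq x$. By genericity,
$\coker(i)\in k$ for some such $i$ and $\bC$. Then $\bQ=\bC/i[k]$ is in
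$\Gamma_\kappa^{V[k]}$, and every extension of $V[k]$ by $\bQ$ is an extension of $V$ by a
member of $D$. Choose in $N$ a $\bB$-name $\dot\bQ$, of rank less than $\kappa$, for an
algebra with these two properties. Let $\bB'=\bB*\dot\bQ$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $G$ be generic for $\Gamma_\kappa$ and let $\bC\in G$ be rigid. Then
\[
g_\bC=\{c\in\bC:\ c>0\text{ and }\bC\res c\in G\}
\]
is $V$-generic for $\bC$. Moreover, $V_\kappa[g_\bC]\subseteq V_\kappa[G]$ and
$K(V[g_\bC])\cap V_\kappa\subseteq G$.
\end{lemma}

\begin{proof}
Clearly $g_\bC$ is upward closed. If $c_0,c_1\in g_\bC$, a common extension $\bA$ of
$\bC\res c_0$ and $\bC\res c_1$ gives correct $i_0,i_1\colon\bC\to\bA$ with
$i_0(c_0)=i_1(c_1)=1$. By rigidity $i_0=i_1$, so $c_0\wedge c_1>0$. If $E$ is dense in
$\bC$, then $\{\bC\res c:c\in E\}$ is predense below $\bC$ by Lemma~\ref{lem:K}(c,d), so
$g_\bC$ meets $E$. Hence $g_\bC$ is generic, by Fact~\ref{fact:gen}.

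For the first inclusion, replace each $c$ by $\bC\res c$ in $\bC$-names. The second follows
from Lemma~\ref{lem:K}(c).
\end{proof}

We can now prove the opening assertion and item (2) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:cover}
$(\Gamma,\leG)$ is pretame. If $G$ is generic for $\Gamma_\kappa$, then $\lambda$ is a
cardinal in $V[G]$, its successor there is $\kappa$, and
\[
H_{\lambda^+}^{V[G]}=V_\kappa[G]=\bigcup\{V_\kappa[g_\bC]:\ \bC\in G\text{ is rigid}\}.
\]
\end{proposition}

\begin{proof}
We start with a use of the game in $V$.

\begin{claim}
Let $\mu<\kappa$ and let $\langle D_\xi:\xi<\mu\rangle$ be a sequence of dense subclasses of
$\Gamma_\kappa$. Then densely many rigid $\bC\in\Gamma_\kappa$ force that $K$ meets every
$D_\xi$.
\end{claim}

Given $\bB\in\Gamma_\kappa$, let I open with $\bB$ and then deal with the $D_\xi$ one at a
time, using Lemma~\ref{lem:move} with $N=V$. Let II follow her strategy. This takes fewer
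than $\kappa$ moves, all in $V_\kappa$. By Lemma~\ref{lem:K}(d), any rigid
$\bC\in\Gamma_\kappa$ below the next algebra played is as claimed.

Given such a $\bC$, Collection yields sets $d_\xi\subseteq D_\xi$ such that $\bC$ forces $K$
to meet each $d_\xi$. These sets are predense below $\bC$. For $\kappa=\Ord$ this is
pretameness, so Theorem~\ref{thm:stanley} applies to $\Gamma$.

Now let $f=\dot f^G$ be a function from some $\mu<\kappa$ to the ordinals. Let $D_\xi$ consist
of the conditions that force an ordinal value for $\dot f(\xi)$, or force that there is none.
Take $\bC\in G$ as in the Claim. The class $K(V[g_\bC])\cap V_\kappa$ meets every $D_\xi$ and
is included in $G$. So $f(\xi)=\beta$ if and only if some member of this class forces it.
Hence $f\in V[g_\bC]$.

Since each $V[g_\bC]$ is small, it follows that $\lambda$ remains a cardinal and that $\kappa$
remains regular. Every member of $H_\kappa^{V[G]}$ (which means $V[G]$ if $\kappa=\Ord$) is
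coded by a function $f$ as above. Therefore
\[
H_\kappa^{V[G]}\subseteq\bigcup\nolimits_\bC V_\kappa[g_\bC]\subseteq V_\kappa[G]
\subseteq H_\kappa^{V[G]}.
\]
Finally, let $\lambda\leq\alpha<\kappa$. Below any $\bB\in\Gamma_\kappa$ lies the condition
$\bB*\dot{\Coll}(\lambda,\alpha)$. So some rigid $\bC\in G$ forces $|\alpha|=\lambda$, and the
same equality holds in $V[G]\supseteq V[g_\bC]$.
\end{proof}

\subsection{Why does $\Gamma_\delta$ absorb its conditions?}

Fix a good $\delta$, and take $\kappa=\delta$ in the definition of a small model.

\begin{lemma}\label{lem:main}
Every small $N$ has a $\Gamma$-extension containing a filter $G$ which is $V$-generic for
$\Gamma_\delta^V$ and includes $K(N)\cap V_\delta$.
\end{lemma}

\begin{proof}
In $N$, fix a winning strategy for II under which $V_\delta^N$ is closed. Let $P$ be the set of
partial plays in $V_\delta^N$ that follow it, ordered by end-extension. Then $P$ is
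${<}\delta$-closed, so $P\in\Gamma^N$. Each condition extends to plays of any greater length
below $\delta$. Hence an $N$-generic filter for $P$ gives a play
\[
F=\langle\bB_\alpha,i_{\alpha\beta}:\alpha\leq\beta<\delta\rangle .
\]

We check that $F$ is an iteration in the sense of $N[F]$. The models $N$ and $N[F]$ have the
same $V_\delta$, and $\delta$ is inaccessible in both. So $\bB_\alpha\in\Gamma^{N[F]}$ by (W5).
For $g\subseteq\bB_\alpha$ generic over $N[F]$, the same reasoning applies to the models $N[g]$
and $N[F][g]$ and the algebra $\bB_\beta/i_{\alpha\beta}[g]$. So $i_{\alpha\beta}$ is correct in
$N[F]$.

Direct limits are taken at all stages of cofinality $\lambda$. By the Baumgartner property, the
direct limit of $F$ is thus in $\Gamma^{N[F]}$. Let $H$ be generic for it over $N[F]$, so that
$N\ext N[F][H]$. Let $h_\alpha\subseteq\bB_\alpha$ be the generic filters induced by $H$, and
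define in $N[F][H]$
\[
G=\bigcup_{\alpha<\delta}K(N[h_\alpha])\cap V_\delta .
\]
The maps $i_{\alpha\beta}$ are correct in $N$, so $N\ext N[h_\alpha]\ext N[h_\beta]$ for
$\alpha\leq\beta$. Hence the $K(N[h_\alpha])$ form an increasing chain of filters on $\Gamma^V$,
all including $K(N)$. It follows that $G$ includes $K(N)\cap V_\delta$, is upward closed in
$\Gamma_\delta^V$, and consists of pairwise compatible conditions.

Let $D\in V$ be dense in $\Gamma_\delta^V$. By Lemma~\ref{lem:move}, every play in $P$ extends to
one in which some algebra forces over $N$ that $K$ meets $D$. Some $\bB_\alpha$ therefore has this
property, and $G$ meets $D$. By Fact~\ref{fact:gen}, $G$ is $V$-generic.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $G$ be $V$-generic for $\Gamma_\delta$. Then $V\ext V[G]$, and
\[
G=K(M)\cap V_\delta\quad\text{whenever }V[G]\ext M .
\]
\end{proposition}

\begin{proof}
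We first show that $G\subseteq K(V[G])$ for every generic $G$. Otherwise there are
$\bB\in\Gamma_\delta$ and a rigid $\bC\leG\bB$ in $\Gamma_\delta$ such that $\bB\notin K(V[G])$
for all generic $G$ containing $\bC$.

Let $h$ be $V$-generic for the algebra $\bC$, and let $G$ be given by Lemma~\ref{lem:main} for
$N=V[h]$. Then $\bC\res c\in G$ for all $c\in h$. So $\bC\in G$ and $h\subseteq g_\bC$, whence
$h=g_\bC\in V[G]$. Thus $V[G]$ is a generic extension of $V[h]$, by Fact~\ref{fact:quot}, and it
lies inside a $\Gamma$-extension of $V[h]$. Lemma~\ref{lem:between}(a) gives $V[h]\ext V[G]$. So
$\bC$, and with it $\bB$, belongs to $K(V[G])$. This is a contradiction.

Now let $G$ be any generic filter. From $\mathsf 2\in K(V[G])$ we get $V\ext V[G]$. If
$V[G]\ext M$, then $K(M)$ is a filter including $G$. So each member of $K(M)\cap V_\delta$ is
compatible in $\Gamma_\delta$ with all members of $G$, and belongs to $G$ by Fact~\ref{fact:gen}.
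\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By the proposition and Lemma~\ref{lem:between}(b), $\bU_\delta\in\Gamma$. By the proposition again,
$\bU_\delta\res\bB$ forces $\bB\in K$, so $\bU_\delta\res\bB\leG\bB$. In particular, $\bB$ is
compatible with $\bU_\delta$. If $i\colon\bU_\delta\to\bC$ is correct and $h\subseteq\bC$ is generic,
then $i^{-1}[h]$ is the generic filter $K(V[h])\cap V_\delta$, which does not depend on $i$. As $h$
is arbitrary, there is at most one such $i$.
\end{proof}

\subsection{Elementarity and forcing axioms}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $G$ be generic for $\Gamma$, let $\bC\in G$ be rigid, and let $g$ be $V$-generic for
$\Gamma_\delta$. Then
\begin{equation}\label{eq:trace}
V[g]\ext V[g_\bC]\quad\text{implies}\quad g=G_\delta .
\end{equation}
Indeed, $g\subseteq K(V[g_\bC])\subseteq G$ by Proposition~\ref{prop:identity} and
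Lemma~\ref{lem:rigid}, and Fact~\ref{fact:gen} gives equality. If $\bU_\delta\in G$, take a rigid
$\bC\leG\bU_\delta$ in $G$. Then some $g$ satisfies the hypothesis of \eqref{eq:trace}, so $G_\delta$
is generic.

Assume now that $G_\delta$ is generic. The two equalities in (4) are part of
Proposition~\ref{prop:cover}. Names in $V_\delta$ have the same value under $G$ and $G_\delta$, so
$V_\delta[G_\delta]\subseteq V[G]$. We apply the Tarski--Vaught test. Suppose that
$V[G]\models\exists x\,\varphi(x,\tau^G)$, where $\tau\in V_\delta$. Let $D$ be the class of conditions
in $\Gamma$ that force $\neg\exists x\,\varphi(x,\tau)$ or force $\varphi(\sigma,\tau)$ for some name
$\sigma$. It is dense, and by Theorem~\ref{thm:stanley} it is first order definable from $a$ and $\tau$.
Since $V_\delta\prec V$, the set $D\cap V_\delta$ is dense in $\Gamma_\delta$. A condition in
$D\cap G_\delta$ must force $\varphi(\sigma,\tau)$ for some $\sigma$, and by elementarity we can take
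$\sigma\in V_\delta$. Then $\sigma^G\in V_\delta[G_\delta]$ is the required witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Fix $\bB\in\Gamma_\delta$ and $\Gamma_\delta$-names $\dot\bQ$, $\dot{\mathcal A}$ for an instance of the
axiom in question. So $\dot\bQ$ names a member of $\Gamma$, and $\dot{\mathcal A}$ names a
$\lambda$-sequence of sets to be met. It suffices to find one generic $g\subseteq\Gamma_\delta$ containing
$\bB$ such that $V[g]$ has a filter as required. We write $\bQ$ and $\mathcal A$ for the values of the
names under $g$.

\emph{The bounded axiom.} Let $G$ be generic for $\Gamma$ and contain a rigid
$\bC\leG(\bU_\delta\res\bB)*\dot\bQ$. Then
\[
V[g]\ext V[g][h]\ext V[g_\bC]
\]
for some $g*h$ generic for this iteration, and $g=G_\delta$ by \eqref{eq:trace}. In $V[g]$, let $\bQ_0$ be
the subalgebra of $\bQ$ generated by the antichains in $\mathcal A$ under the finite Boolean operations. It
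has size at most $\lambda$, so up to isomorphism $(\bQ_0,\mathcal A)\in H_{\lambda^+}^{V[g]}$. In $V[G]$
there is a filter on $\bQ_0$ meeting all the antichains, namely $h\cap\bQ_0$. By (4) there is one in $V[g]$,
and it generates the required filter on $\bQ$.

\emph{The full axiom.} Let $\delta$ be supercompact. Since $\delta$ is good, there are unboundedly many
inaccessibles; let $\theta>\delta$ be one with $\dot\bQ,\dot{\mathcal A}\in V_\theta$. By
Theorem~\ref{thm:magidor} there are $\delta'<\theta'<\delta$ and an elementary
$j\colon V_{\theta'+1}\to V_{\theta+1}$ with critical point $\delta'$, such that $j(\delta')=\delta$ and
$a,\bB,\dot\bQ,\dot{\mathcal A}$ are in the range of $j$. Then $a,\bB\in V_{\delta'}\prec V_\delta$, both
$\delta'$ and $\theta'$ are inaccessible, and $j(\Gamma_{\delta'})=\Gamma_\delta$. In particular, $\delta'$ is
good and $\lambda<\delta'$.

Let $\dot\bQ',\dot{\mathcal A}'$ be the preimages of the two names. By elementarity, and by (W5) at $\theta$ and
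$\theta'$ in the respective extensions, $\Gamma_{\delta'}$ forces $\dot\bQ'\in\Gamma$. So, by (1) for $\delta'$,
\[
\bR=(\bU_{\delta'}\res\bB)*\dot\bQ'
\]
is a condition of $\Gamma_\delta$ below $\bB$. Let $g\subseteq\Gamma_\delta$ be generic with $\bR\in g$. By
Proposition~\ref{prop:identity} there is a generic $g'*h\subseteq\bR$ with $V[g']\ext V[g'][h]\ext V[g]$. The same
proposition, for $\delta'$ and for $\delta$, gives
\[
g'=K(V[g])\cap V_{\delta'}\subseteq g .
\]
Since $j$ fixes $g'$ pointwise, it lifts in $V[g]$ to an elementary $j\colon V_{\theta'}[g']\to V_\theta[g]$. The
filter $h\in V[g]$ meets every term of $(\dot{\mathcal A}')^{g'}$, and $j$ fixes all ordinals up to $\lambda$. So
$j[h]$ generates a filter on $\bQ$ meeting every term of $\mathcal A$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Bounded category forcing axioms}\label{sec:bcfa}

In \cite{AV} the Factor Lemma also serves to compare the category forcings of different models. Lemma~\ref{lem:move}
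is enough for this purpose as well. In this section $\kappa=\Ord$.

\begin{proposition}\label{prop:compare}
Let $V\ext N$ and let $G'$ be generic for $\Gamma^N$ over $N$. Then $N[G']=V[G]$ for some $G\supseteq K(N)$ which is
generic for $\Gamma^V$ over $V$.
\end{proposition}

\begin{proof}
We apply Subsection~\ref{sub:kappa} both in $V$ and in $N$. Let $\bQ,\bR$ range over the members of $G'$ that are rigid
in $N$, and put $N_\bQ=N[g_\bQ]$. The union of these models is $N[G']$. If $g\subseteq\bQ$ is $N$-generic and
$N[g]\ext N_\bR$, then $\bQ\res q\in G'$ for all $q\in g$ by Lemma~\ref{lem:rigid}, so $g=g_\bQ$. Hence
$N_\bQ\ext N_\bR$ when $\bR$ extends $\bQ$, and $G=\bigcup_\bQ K(N_\bQ)$ is a filter on $\Gamma^V$ including $K(N)$.

Let $D\subseteq\Gamma^V$ be a dense class of the ground model, and fix $\bQ$. By genericity, $G'$ contains an extension
$\bB'$ of $\bQ$ as in Lemma~\ref{lem:move}, and a rigid $\bR$ extending $\bB'$. So
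\begin{equation}\label{eq:interleave}
N_\bQ\ext V[k]\ext N_\bR
\end{equation}
for some $\bC\in D$ and some $V$-generic $k\subseteq\bC$. In particular $\bC\in G$. Thus $G$ is generic.

If $\bC\in G$ is rigid in $V$ and $k$ witnesses $\bC\in K(N_\bR)$, then $\bC\res c\in G$ for all $c\in k$, so $k$ is the
filter $g_\bC$ defined from $G$. Hence each $V[g_\bC]$ lies inside some $N_\bR$. Conversely, \eqref{eq:interleave} for the
class $D$ of rigid algebras shows that each $N_\bQ$ lies inside some $V[g_\bC]$. By Proposition~\ref{prop:cover},
$V[G]=N[G']$.
\end{proof}

Let $D_\Gamma$ be the class of $\bB\in\Gamma$ such that, for each generic $G\subseteq\Gamma$ containing $\bB$, there is in
$V[G]$ a $V$-generic $g\subseteq\bB$ with $H_{\lambda^+}^{V[g]}\prec V[G]$. The axiom $\BCFA(\Gamma)$ of \cite{AV} says that
$D_\Gamma$ is dense and that $H_{\lambda^+}^V\prec V[G]$ for every generic $G\subseteq\Gamma$.

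\begin{corollary}[Asper\'o--Viale]\leavevmode
\begin{enumerate}
\item If $\Ord$ is Mahlo, then $D_\Gamma$ is dense, and below every $\bB\in\Gamma$ there is an algebra forcing $\BCFA(\Gamma)$.
\item If $V\ext N$ and both models satisfy $\BCFA(\Gamma)$, then $H_{\lambda^+}^V\prec H_{\lambda^+}^N$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take a good $\delta$ with $\bB\in V_\delta$. By Theorem~\ref{thm:main}(1,4), $\bU_\delta\res\bB$ is a member of $D_\Gamma$
below $\bB$. So $D_\Gamma$ is dense, in $V$ and likewise in every $\Gamma$-extension of $V$. Let $N=V[g]$ with
$g\subseteq\Gamma_\delta$ generic, and let $G'$ be generic for $\Gamma^N$. For $G$ as in Proposition~\ref{prop:compare} we have
$g\subseteq K(N)\subseteq G$. So $g=G_\delta$, and $H_{\lambda^+}^N\prec V[G]=N[G']$.

(2) Take $G'$ and $G$ as in Proposition~\ref{prop:compare}. The structures $H_{\lambda^+}^V\subseteq H_{\lambda^+}^N$ are both
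elementary in $V[G]=N[G']$.
\end{proof}

\section{Appendix}

The results below are standard, and none of them concerns category forcing. For the first three, see \cite[Chapters 14--16]{J}.

\begin{fact}\label{fact:gen}
An upward closed set of pairwise compatible conditions that meets every dense set in $V$ is a $V$-generic filter. A generic filter
contains every condition that is compatible with all its members. In particular, no generic filter properly includes another.
\end{fact}

\begin{fact}\label{fact:quot}
Let $i\colon\bB\to\bC$ be a complete homomorphism. Adding a generic $h\subseteq\bC$ is the same as first adding a generic
$g\subseteq\bB$ containing $\coker(i)$ and then forcing with the complete algebra $\bC/i[g]$; here $g=i^{-1}[h]$. If $\bC$ forces that
$\dot g\subseteq\bB$ is $V$-generic, then $i(b)=\llbracket\check b\in\dot g\rrbracket$ is a complete homomorphism with
$i^{-1}[h]=\dot g^h$. Consequently, $V[h]$ is a generic extension of $V[g]$ for every $V$-generic filter $g\in V[h]$.
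\end{fact}

\begin{fact}\label{fact:small}
Let $\delta$ be inaccessible and let $g$ be generic for a forcing in $V_\delta$. Then $\delta$ is inaccessible in $V[g]$, and
$V_\delta[g]=V_\delta^{V[g]}=H_\delta^{V[g]}$. If $V_\delta\prec V$, then $V_\delta[g]\prec V[g]$.
\end{fact}

A class forcing is \emph{pretame} if, for every condition $p$ and every set-length sequence $\langle D_\xi:\xi<\mu\rangle$ of dense
classes, there are $q\leq p$ and a sequence of sets $d_\xi\subseteq D_\xi$, each predense below $q$.

\begin{theorem}[Stanley; see {\cite[Section 2.2]{F}} and \cite{HKS}]\label{thm:stanley}
Let $P$ be a pretame class forcing, first order definable from $a$. For each first order formula, the forcing relation of $P$ is first
order definable from $a$, and the truth lemma holds. The extensions by $P$ satisfy $\mathsf{ZF}$ without Power Set, and in them every
set can be well-ordered.
\end{theorem}

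\begin{theorem}[Magidor \cite{M}]\label{thm:magidor}
Let $\delta$ be supercompact, $\theta>\delta$ and $x\in V_\theta$. Then there are $\delta'<\theta'<\delta$ and an elementary
$j\colon V_{\theta'+1}\to V_{\theta+1}$ with critical point $\delta'$, such that $j(\delta')=\delta$ and $x$ is in the range of
$j$.\footnote{If $e\colon V\to W$ witnesses that $\delta$ is $|V_{\theta+1}|$-supercompact, then $e\res V_{\theta+1}$ witnesses this
statement in $W$ for $e(\delta)$, $e(\theta)$ and $e(x)$.}
\end{theorem}

\end{document}
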